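\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Algorithm}{Algorithm}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}

\begin{document}

\begin{center}
{\bf Global convergence of the undamped Newton--Raphson method for elliptic problems with an inflection point, with applications to the Poisson--Boltzmann, Lichnerowicz, and double obstacle problems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
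The nonlinearities of many semilinear elliptic equations are increasing, concave on one side of a point, and convex on the other. The classical global convergence theory of the Newton--Raphson (NR) method requires convexity, so these equations are solved with damping, line searches, or nested iterations. We prove that no such safeguard is needed for convergence. For elliptic operators and for all nonsingular M-matrices, the plain NR method converges from every initial guess whenever the nonlinearity is the sum of a nondecreasing convex function and a nondecreasing concave function. The proof writes the error as the difference of two nonnegative functions that both decrease at every step. For the Poisson--Boltzmann equation $Au+c\sinh u=f$, the iteration started from zero reaches accuracy $\delta$ within $\|A^{-1}|f|\|_\infty+\log_2\log_2(1/\delta)+O(1)$ steps. This bound is independent of $c$ and uniform in the mesh, and its leading constant is sharp. For the Lichnerowicz equation in the positive Yamabe class, the iteration preserves positivity and converges from every positive guess. Finally, the primal--dual active set method for the double obstacle problem terminates from every initial guess, for every H-matrix with positive diagonal, provided its parameters are at least the diagonal entries. This threshold is also sharp.

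\section{Introduction}

Semilinear elliptic equations govern the electrostatics of electrolytes, biomolecules, and semiconductors, the initial data of general relativity, and the implicit time steps of reaction--diffusion models. These equations and their standard discretizations have the form
\begin{equation}\label{eq:main}
F(u):=Au+\varphi(x,u)-f=0,
\end{equation}
where $A$ is an elliptic operator or an M-matrix and $\varphi(x,t)$ is nondecreasing in $t$. The usual solver is the Newton--Raphson (NR) method
\begin{equation}\label{eq:NR}
\big(A+\partial_t\varphi(x,u_k)\big)(u_{k+1}-u_k)=-F(u_k).
\end{equation}
In many basic models, $\varphi$ is concave to the left of some point and convex to the right of it. Examples are $\sinh t$ in the Poisson--Boltzmann equation, $at^5-bt^{-7}$ in the Lichnerowicz equation, $t^3$ in the Allen--Cahn equation, and the penalty function of a two-sided constraint.

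When $\varphi$ is convex, the Taylor remainder has one sign. The maximum principle then makes $u_1,u_2,\dots$ decrease to the solution, whatever $u_0$ is. This is the global Newton theorem \cite[Section 13.3]{OR}; see \cite{Schryer} for elliptic equations. The same sign condition underlies the theory of policy iteration \cite{BMZ}, including recent results for viscous Hamilton--Jacobi equations \cite{Gomes}. With an inflection point, the remainder takes opposite signs in different parts of the domain, and the argument fails. Monotonicity of $\varphi$ is no substitute, since \eqref{eq:NR} can then cycle even in one variable.

Global convergence has therefore been obtained by changing the method. Damping is the standard choice \cite{BankRose}. It has been used for the Poisson--Boltzmann equation from the work of Holst and Saied \cite{HolstSaied} to current software \cite{KimYang}. Erway and Holst \cite{ErwayHolst} used safeguarded steps and barriers to keep the iterates positive for the Lichnerowicz and Yamabe equations. Nested Newton iterations \cite{CZ} and generalized quasilinearization \cite{LV} treat the convex and concave parts of a nonlinearity differently. For the unmodified iteration with an inflection point, the results known to us are local \cite{OR,WSD}. To our knowledge, the following question has remained open, even for $-\Delta u+\sinh u=f$:
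\begin{quote}
{\em Does the plain NR method \eqref{eq:NR} converge from every initial guess when $\varphi$ is nondecreasing and concave--convex?}
\end{quote}

There is a parallel gap for obstacle problems. With one obstacle and an M-matrix, the primal--dual active set method is a globally convergent semismooth NR method \cite{HIK}. With two obstacles, convexity is lost. The global results we know concern modified or nested algorithms \cite{KKT,BMZ,HR}, or impose quantitative diagonal dominance conditions \cite{IK}.

For one unknown, Cai, Qiu, and Wu \cite[Section 2.3]{CQW} gave an answer while studying pressure recovery in relativistic hydrodynamics; see also \cite{CQW2}. Their equation $\psi(p)=0$ has $\psi'>0$ and $\psi'''>0$. They showed that this concave--convex structure forces the NR method to converge unless an iterate becomes negative, and they excluded negative iterates through the sign of $p\psi'-\psi$. Their proof follows the position of the iterate relative to the root and the inflection point. It thus depends on the total order of the real line.

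We carry their idea over to arbitrarily many unknowns and to the differential equation itself. The case distinction is replaced by a lifting, which assigns one error function to the convex part of $\varphi$ and another to the concave part. These two functions satisfy a cooperative linear system, and both decrease at every step. This gives the following results.
\begin{enumerate}[(i)]
\item The answer to the question above is yes (Theorem \ref{thm:global}).
\item For exponential nonlinearities, the error is bounded by the scalar NR sequence for $e^t=1$, with no smallness condition (Theorem \ref{thm:count}). This yields a sharp iteration count for the Poisson--Boltzmann equation (Theorem \ref{thm:PB}).
\item For the Lichnerowicz equation, the method is positivity-preserving and globally convergent (Theorem \ref{thm:Lich}).
\item The unmodified primal--dual active set method solves double obstacle problems in finitely many steps, under a sharp condition on its parameters (Theorem \ref{thm:PDAS}).
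\end{enumerate}

Several ingredients have precedents. Splittings into convex and concave parts are used in \cite{CZ,LV} to build new algorithms, whereas here the splitting enters only the proof. The lifting was suggested by the hidden Z-matrices of Mangasarian and Pang \cite{Mang,Pang}, and it resembles Gremban's doubling of a linear system \cite{Gremban}. Condition \eqref{eq:sc} below is a form of Bach's generalized self-concordance \cite{Bach}.

Section 2 develops the convergence theory. Section 3 applies it to the Poisson--Boltzmann and Lichnerowicz equations, and Section 4 treats the double obstacle problem. Section 5 shows by examples that the results are sharp, and Section 6 concludes.

\section{Globally convergent NR method for semilinear elliptic equations}

Let $X$ be a finite set, a domain, or a manifold. Let $\B=L^\infty(X)$, with norm $\|\cdot\|$. Inequalities between functions hold almost everywhere, and those between matrices hold entrywise. We write $z^\pm=\max\{\pm z,0\}$ and $\varphi(u)=\varphi(\cdot,u(\cdot))$, and we identify a function with multiplication by it. Two settings are treated together.
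\begin{description}
\item[(D)] $X=\{1,\dots,n\}$ and $A$ is a nonsingular M-matrix. We put $\D=\V=\R^n$. Recall that a Z-matrix is a matrix with nonpositive off-diagonal entries. It is a nonsingular M-matrix, that is, it has a nonnegative inverse, if and only if it maps some positive vector to a positive vector \cite[Chapter 6]{BP}.
\item[(E)] Either $X$ is a bounded Lipschitz domain and $V$ is $H_0^1$ or $H^1$, or $X$ is a closed connected Riemannian manifold and $V=H^1$. The operator is $A=-\operatorname{div}(\epsilon\nabla\,\cdot)+q$, where $\epsilon$ is bounded, measurable, symmetric, and uniformly positive definite, and $q\in\B$. The form
$\mathfrak a(z,\eta)=\int(\epsilon\nabla z\cdot\nabla\eta+qz\eta)$
is assumed coercive on $V$. We put $\V=V\cap\B$ and $\D=\{z\in\V:Az\in\B\}$. For $z\in\V$, the inequality $Az\ge y$ means $\mathfrak a(z,\eta)\ge\int y\eta$ for all $0\le\eta\in\V$.
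\end{description}
In both settings, for every $0\le P\in\B$,
\begin{equation}\label{eq:MP}
A+P:\D\to\B\ \text{is bijective},\qquad z\in\V,\ (A+P)z\ge0\ \Longrightarrow\ z\ge0 .
\end{equation}
In (D), $A+P$ is again a nonsingular M-matrix. In (E), bijectivity follows from the Lax--Milgram theorem and the boundedness of weak solutions with bounded sources \cite{Stamp}, and the implication follows by testing with $z^-$. Applying \eqref{eq:MP} to $A^{-1}|y|\pm(A+P)^{-1}y$ gives
\begin{equation}\label{eq:green}
|(A+P)^{-1}y|\le A^{-1}|y|\le T\|y\|,\qquad T:=\|A^{-1}1\|.
\end{equation}

\begin{Assumption}\label{ass}
We have $f\in\B$ and $\varphi=\varphi_1+\varphi_2$. Each $\varphi_i(x,t)$ is measurable in $x$, nondecreasing in $t\in\R$, and bounded on $X\times J$ for every bounded interval $J$. Moreover, $\varphi_1$ is convex in $t$ and $\varphi_2$ is concave in $t$.
\end{Assumption}

This assumption covers the question in the introduction. Let $\varphi$ be continuous and nondecreasing in $t$, and bounded on bounded sets. Suppose it is concave for $t\le\tau(x)$ and convex for $t\ge\tau(x)$, with $\tau\in\B$. Then one may take
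$$\varphi_1(x,t)=\varphi(x,\max\{t,\tau\})-\varphi(x,\tau),\qquad \varphi_2(x,t)=\varphi(x,\min\{t,\tau\}).$$

\begin{Algorithm}[Undamped NR method]\label{alg}
Let $u_0\in\B$. For $k\ge0$, choose measurable functions $P_k$ and $Q_k$ such that $P_k(x)$ is a subgradient of $\varphi_1(x,\cdot)$ and $Q_k(x)$ is a supergradient of $\varphi_2(x,\cdot)$ at $u_k(x)$. Find $u_{k+1}\in\D$ from
$$Au_{k+1}+\varphi(u_k)+(P_k+Q_k)(u_{k+1}-u_k)=f.$$
\end{Algorithm}

The functions $\varphi_i(x,\cdot)$ are Lipschitz on bounded intervals, uniformly in $x$. Hence $P_k$ and $Q_k$ are bounded and nonnegative, and each step is well defined by \eqref{eq:MP}. If $\varphi$ is differentiable, the choice of right derivatives gives exactly \eqref{eq:NR}. The splitting never has to be computed.

\subsection{Lifting: a monotone iteration behind the NR method}

With Section 4 in mind, we allow here arbitrary maps $\Phi_1,\Phi_2:\B\to\B$, and set $F(u)=Au+\Phi_1(u)+\Phi_2(u)-f$.

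\begin{Def}
Linear operators $P,Q$ on $\B$ are \emph{slopes at $u$} if, for all $w\in\B$,
$$\Phi_1(w)\ge\Phi_1(u)+P(w-u),\qquad \Phi_2(w)\le\Phi_2(u)+Q(w-u).$$
\end{Def}

\begin{Def}
Put
$$\A_{P,Q}(\alpha,\beta):=\big(A\alpha+P(\alpha-\beta),\ A\beta+Q(\beta-\alpha)\big).$$
The pair $(P,Q)$ is \emph{admissible} if $\alpha,\beta\in\V$ and $\A_{P,Q}(\alpha,\beta)\ge0$ imply $\alpha\ge0$ and $\beta\ge0$.
\end{Def}

\begin{lemma}\label{lem:pair}
Every pair of nonnegative functions $P,Q\in\B$ is admissible.
\end{lemma}

\begin{proof}
Let $\A_{P,Q}(\alpha,\beta)\ge0$. Take a constant $L\ge\|P\|+\|Q\|$, and put $m=\max\{\alpha^-,\beta^-\}$ and $z=L(A+L)^{-1}m\ge0$. Then
$$(A+L)\alpha\ge(L-P)\alpha+P\beta\ge-Lm,$$
so $\alpha\ge-z$ by \eqref{eq:MP}. In the same way $\beta\ge-z$, and hence $m\le z$. It follows that $Az=L(m-z)\le0$. Thus $z\le0$ and $m=0$.
\end{proof}

Suppose now that $u_*\in\D$ solves $F(u_*)=0$, and that $u_0,u_1,\ldots\in\D$ satisfy
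\begin{equation}\label{eq:genNR}
Au_{k+1}+\Phi_1(u_k)+\Phi_2(u_k)+(P_k+Q_k)(u_{k+1}-u_k)=f,
\end{equation}
where $P_k,Q_k$ are slopes at $u_k$. Define $r_0=F(u_0)^+$, $s_0=F(u_0)^-$, and
\begin{align*}
r_{k+1}&=\Phi_1(u_{k+1})-\Phi_1(u_k)-P_k(u_{k+1}-u_k),\\
s_{k+1}&=\Phi_2(u_k)+Q_k(u_{k+1}-u_k)-\Phi_2(u_{k+1}).
\end{align*}
Then
\begin{equation}\label{eq:rs}
r_k\ge0,\qquad s_k\ge0,\qquad F(u_k)=r_k-s_k\qquad(k\ge0).
\end{equation}
Put $d_k=u_k-u_*$ and $\Delta_k^i=\Phi_i(u_k)-\Phi_i(u_*)$. The two error functions $\alpha_k,\beta_k\in\D$ are defined by
\begin{equation}\label{eq:ab}
A\alpha_k=r_k-\Delta_k^1,\qquad A\beta_k=s_k+\Delta_k^2 .
\end{equation}

\begin{lemma}[Lifting]\label{lem:lift}
If every pair $(P_k,Q_k)$ is admissible, then for all $k\ge0$,
$$d_k=\alpha_k-\beta_k,\qquad 0\le\alpha_{k+1}\le\alpha_k,\qquad 0\le\beta_{k+1}\le\beta_k .$$
Moreover,
\begin{equation}\label{eq:lifted}
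\A_{P_k,Q_k}(\alpha_{k+1},\beta_{k+1})=\big(P_kd_k-\Delta_k^1,\ \Delta_k^2-Q_kd_k\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $F(u_*)=0$, we have $r_k-s_k=F(u_k)=Ad_k+\Delta_k^1+\Delta_k^2$. Together with \eqref{eq:ab}, this gives $d_k=\alpha_k-\beta_k$. Inserting the definitions of $r_{k+1}$ and $s_{k+1}$ into \eqref{eq:ab} yields
\begin{equation}\label{eq:step}
A\alpha_{k+1}=-\Delta_k^1-P_k(d_{k+1}-d_k),\qquad
A\beta_{k+1}=\Delta_k^2+Q_k(d_{k+1}-d_k),
\end{equation}
which is \eqref{eq:lifted}. The right-hand side of \eqref{eq:lifted} is nonnegative, by the slope inequalities with $u=u_k$ and $w=u_*$. Hence $\alpha_{k+1},\beta_{k+1}\ge0$. On the other hand, \eqref{eq:ab} gives
$$\A_{P_k,Q_k}(\alpha_k,\beta_k)=\big(r_k+P_kd_k-\Delta_k^1,\ s_k+\Delta_k^2-Q_kd_k\big).$$
Subtracting \eqref{eq:lifted}, we obtain
$$\A_{P_k,Q_k}(\alpha_k-\alpha_{k+1},\ \beta_k-\beta_{k+1})=(r_k,s_k)\ge0 .$$
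Admissibility now shows that both sequences are nonincreasing.
\end{proof}

\subsection{Proof of global convergence}

We return to \eqref{eq:main}, so that $\Phi_i(u)=\varphi_i(u)$. For $u_0\in\D$, define
\begin{equation}\label{eq:zeta}
\zeta=A^{-1}|F(u_0)|,\qquad J=\{t\in\R:|t|\le\|u_0\|+\|\zeta\|+1\}.
\end{equation}
Let $L>0$ be a Lipschitz constant of $\varphi(x,\cdot)$ on $J$, uniform in $x$. Since both $\varphi_i$ are nondecreasing, $L$ is also a Lipschitz constant for each of them. Put
$$S=L(A+L)^{-1},\qquad \xi=1+LA^{-1}1,\qquad \theta=\frac{LT}{1+LT}<1.$$
The operator $S$ preserves order. From $(A+L)(\xi-1)=L\xi$ we get
\begin{equation}\label{eq:weight}
1\le\xi\le1+LT,\qquad S\xi=\xi-1\le\theta\xi .
\end{equation}

\begin{lemma}\label{lem:exist}
Under Assumption \ref{ass}, equation \eqref{eq:main} has exactly one solution $u_*\in\D$, and $|u_*-u_0|\le\zeta$.
\end{lemma}

\begin{proof}
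Let $\tilde\varphi(x,t)=\varphi(x,\Pi_Jt)$, where $\Pi_J$ is the projection onto $J$. The difference quotients of $t\mapsto Lt-\tilde\varphi(x,t)$ lie in $[0,L]$. By \eqref{eq:weight}, the map
$$u\mapsto(A+L)^{-1}(Lu-\tilde\varphi(u)+f)$$
is therefore a contraction of $\B$ in the norm $\|u/\xi\|$. Its fixed point $u_*\in\D$ satisfies $Au_*+\tilde\varphi(u_*)=f$. Write $\tilde\varphi(u_*)-\tilde\varphi(u_0)=P(u_*-u_0)$ with $0\le P\le L$. Then $(A+P)(u_*-u_0)=-F(u_0)$, and \eqref{eq:green} gives $|u_*-u_0|\le\zeta$. So $u_*$ takes values in $J$ and solves \eqref{eq:main}. The difference of two solutions is annihilated by $A+P$ for some $0\le P\in\B$, and hence vanishes.
\end{proof}

\begin{Theorem}\label{thm:global}
Under Assumption \ref{ass}, Algorithm \ref{alg} converges uniformly to $u_*$ from every $u_0\in\B$. More precisely, let $u_0\in\D$ (otherwise start from $u_1$), and put $m_k=\max\{\alpha_k,\beta_k\}$. Then:
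\begin{enumerate}[(i)]
\item $|u_k-u_*|\le m_k$ and $\zeta\ge m_0\ge m_1\ge\cdots\ge0$.
\item $|u_k-u_0|\le\zeta$ for all $k$.
\item $\|m_k\|\le(1+LT)\,\theta^k\|\zeta\|$.
\item If $\partial_t\varphi(x,\cdot)$ has a uniform Lipschitz constant $K$ on $J$, then the iteration \eqref{eq:NR} satisfies $\|u_{k+1}-u_*\|\le\frac12KT\|u_k-u_*\|^2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) By Lemmas \ref{lem:pair} and \ref{lem:lift}, only $m_0\le\zeta$ remains to be shown. Let $P_*,Q_*\ge0$ be the right derivatives of $\varphi_1,\varphi_2$ at $u_*$. Then $\Delta_0^1\ge P_*d_0$ and $\Delta_0^2\le Q_*d_0$. So \eqref{eq:ab} gives
$$\A_{P_*,Q_*}(\alpha_0,\beta_0)\le(r_0,s_0)\le\big(|F(u_0)|,|F(u_0)|\big)=\A_{P_*,Q_*}(\zeta,\zeta).$$
Lemma \ref{lem:pair} yields $\alpha_0,\beta_0\le\zeta$.

(ii) We have $u_k-u_0=(\beta_0-\beta_k)-(\alpha_0-\alpha_k)$, and both brackets lie between $0$ and $\zeta$.

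(iii) By (ii) and Lemma \ref{lem:exist}, $u_k$ and $u_*$ take values in the interior of $J$. Thus $0\le P_k\le L$, and $\Delta_k^1=\bar P d_k$ for some $0\le\bar P\le L$. Also $d_k-d_{k+1}\le\alpha_k-\alpha_{k+1}$, because $\beta_{k+1}\le\beta_k$. The first identity in \eqref{eq:step} now gives
$$(A+L)\alpha_{k+1}\le L\alpha_{k+1}-\bar P(\alpha_k-\beta_k)+L(\alpha_k-\alpha_{k+1})=(L-\bar P)\alpha_k+\bar P\beta_k\le Lm_k .$$
Likewise, $d_{k+1}-d_k\le\beta_k-\beta_{k+1}$ and the second identity give $(A+L)\beta_{k+1}\le Lm_k$. Hence $m_{k+1}\le Sm_k$. Since $m_0\le\|\zeta\|\xi$, it follows from \eqref{eq:weight} that $m_k\le\theta^k\|\zeta\|\xi$.

(iv) We have $(A+\partial_t\varphi(u_k))d_{k+1}=\varphi(u_*)-\varphi(u_k)+\partial_t\varphi(u_k)d_k$. The right-hand side is at most $\frac12Kd_k^2$ in absolute value, and \eqref{eq:green} applies.
\end{proof}

\begin{rem}\label{rem:shift}
Two substitutions leave the NR iterates unchanged and widen the scope of the theorem.

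First, a linear term may be moved between $\varphi$ and $A$. For example, a backward Euler step for the Allen--Cahn equation with step size $\tau<\varepsilon^2$ has $A=-\Delta+\tau^{-1}-\varepsilon^{-2}$ and $\varphi=\varepsilon^{-2}t^3$. Similarly, $-\Delta u+\sinh u=f$ with periodic boundary conditions has $A=-\Delta+1$ and $\varphi=\sinh t-t$.

Second, boundary data and rough sources can be removed by subtracting a solution of the linear problem. It suffices that this solution be bounded on the set of $x$ where $\varphi(x,\cdot)\not\equiv0$. This allows point charges inside an ion-free molecule.
\end{rem}

\subsection{Exponential nonlinearities: a sharp bound on the number of iterations}

For $\varphi=\sinh t$, the constant $L$ in Theorem \ref{thm:global} is exponentially large in the data. We now remove it. Assume that each $\varphi_i$ is $C^2$ in $t$ and that, for some $\kappa>0$,
\begin{equation}\label{eq:sc}
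|\partial_t^2\varphi_i|\le\kappa\,\partial_t\varphi_i,\qquad i=1,2 .
\end{equation}
Assume also that
\begin{equation}\label{eq:row}
A\text{ has nonnegative row sums in (D)},\qquad q\ge0\text{ in (E)}.
\end{equation}
We need the following standard version of Kato's inequality \cite{Kato}.

\begin{lemma}\label{lem:kato}
Assume \eqref{eq:row}. If $g\in C^2(\R)$ is concave, $g(0)=0$, and $z\in\D$, then $g(z)\in\V$ and $Ag(z)\ge g'(z)Az$.
\end{lemma}

\begin{proof}
Concavity gives $g(t)-g(s)\ge g'(t)(t-s)$, and in particular $g(t)\ge tg'(t)$. In (D), let $\rho_i\ge0$ be the $i$th row sum of $A$. Then
$$(Ag(z))_i=\rho_ig(z_i)+\sum_{j\ne i}|A_{ij}|\big(g(z_i)-g(z_j)\big)\ge g'(z_i)(Az)_i .$$
In (E), for $0\le\eta\in\V$, the chain rule gives $g(z)\in\V$, $g'(z)\eta\in\V$, and
$$\mathfrak a(g(z),\eta)-\mathfrak a(z,g'(z)\eta)=\int\eta\,\big[-g''(z)\,\epsilon\nabla z\cdot\nabla z+q\,(g(z)-zg'(z))\big]\ge0 .\qedhere$$
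\end{proof}

\begin{lemma}\label{lem:secant}
Under \eqref{eq:sc},
$$\Delta_k^1\ge P_k\frac{1-e^{-\kappa d_k}}{\kappa},\qquad \Delta_k^2\le Q_k\frac{e^{\kappa d_k}-1}{\kappa}.$$
\end{lemma}

\begin{proof}
Fix $x$. We have $\Delta_k^i=\int_0^{d_k}\partial_t\varphi_i(u_k-s)\,ds$. By \eqref{eq:sc}, the function $e^{\kappa s}\partial_t\varphi_1(u_k-s)$ is nondecreasing in $s$. So $\partial_t\varphi_1(u_k-s)-P_ke^{-\kappa s}$ is nonnegative for $s\ge0$ and nonpositive for $s\le0$. Its integral from $0$ to $d_k$ is therefore nonnegative for either sign of $d_k$. The second inequality follows in the same way, because $e^{-\kappa s}\partial_t\varphi_2(u_k-s)$ is nonincreasing.
\end{proof}

\begin{Theorem}\label{thm:count}
Let Assumption \ref{ass}, \eqref{eq:sc}, and \eqref{eq:row} hold, and let $u_0\in\D$. Define
$$t_0=\kappa\,\big\|A^{-1}|F(u_0)|\big\|,\qquad t_{k+1}=t_k-1+e^{-t_k},$$
which is the NR sequence for $e^t=1$. Then $\kappa\|u_k-u_*\|\le t_k$ for all $k$. In particular,
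\begin{equation}\label{eq:count}
\|u_{\lceil t_0\rceil+j}-u_*\|\le\frac2\kappa\,2^{-2^j},\qquad j\ge0 .
\end{equation}
\end{Theorem}

\begin{proof}
We prove $\kappa m_k\le t_k$ by induction. The case $k=0$ is Theorem \ref{thm:global}(i). Assume the bound for $k$, and drop this index from $\alpha,\beta,d,P,Q,\Delta^i$. Put
$$\mu=\frac{t_k}{\kappa},\qquad h(s)=e^{-\kappa\mu}\,\frac{e^{\kappa s}-1}{\kappa},\qquad g(s)=s-h(s).$$
The function $g$ is concave, $g(0)=0$, and $g(\mu)=t_{k+1}/\kappa$. Also $g'\ge0$ on $[0,\mu]$, an interval that contains the values of $\alpha$ and $\beta$. Since $d=\alpha-\beta$,
\begin{equation}\label{eq:h}
h(\alpha)-h(\beta)=h'(\alpha)\frac{1-e^{-\kappa d}}{\kappa}=h'(\beta)\frac{e^{\kappa d}-1}{\kappa}.
\end{equation}
Lemma \ref{lem:kato}, \eqref{eq:rs}, and \eqref{eq:ab} give
$$Ag(\alpha)\ge-(1-h'(\alpha))\Delta^1,\qquad Ag(\beta)\ge(1-h'(\beta))\Delta^2 .$$
Using \eqref{eq:h} and Lemma \ref{lem:secant}, we obtain
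\begin{align*}
Ag(\alpha)+P\big(g(\alpha)-g(\beta)\big)-(Pd-\Delta^1)&\ge h'(\alpha)\Big[\Delta^1-P\frac{1-e^{-\kappa d}}{\kappa}\Big]\ge0,\\
Ag(\beta)+Q\big(g(\beta)-g(\alpha)\big)-(\Delta^2-Qd)&\ge h'(\beta)\Big[Q\frac{e^{\kappa d}-1}{\kappa}-\Delta^2\Big]\ge0 .
\end{align*}
By \eqref{eq:lifted}, this says that $\A_{P,Q}\big(g(\alpha)-\alpha_{k+1},\ g(\beta)-\beta_{k+1}\big)\ge0$. Lemma \ref{lem:pair} yields $\alpha_{k+1}\le g(\alpha)\le g(\mu)$ and $\beta_{k+1}\le g(\beta)\le g(\mu)$. This completes the induction.

It remains to estimate $t_k\ge0$. We apply $e^y\le1+(e-1)y$, valid for $0\le y\le1$, with $y=e^{-t_k}$. This gives $e^{t_{k+1}}-1\le(e^{t_k}-1)/e$. Hence $t_k\le e^{t_k}-1\le e^{t_0-k}$, so that $t_{\lceil t_0\rceil}\le1$. Finally, $t_{k+1}\le t_k^2/2$, and \eqref{eq:count} follows.
\end{proof}

\section{Applications to electrostatics and general relativity}

\subsection{Poisson--Boltzmann equation}

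Consider finitely many ion species, with valences $z_j\ne0$ and bulk concentrations $0\le c_j\in\B$, that satisfy the neutrality condition $\sum_jz_jc_j=0$. The scaled potential solves
\begin{equation}\label{eq:PB}
Au-\sum_jz_jc_j(x)e^{-z_ju}=f,\qquad f\in\B .
\end{equation}
Here $A$ is $-\operatorname{div}(\epsilon\nabla\,\cdot)$ with homogeneous Dirichlet conditions, or any nonsingular M-matrix with nonnegative row sums. The coefficients may jump, and the $c_j$ may vanish on part of the domain.

\begin{Theorem}\label{thm:PB}
The NR method \eqref{eq:NR} for \eqref{eq:PB} converges from every bounded initial guess. Let $\kappa=\max_j|z_j|$, $u_0=0$, and $0<\delta\le1/\kappa$. Then $\|u_k-u_*\|\le\delta$ whenever
\begin{equation}\label{eq:PBcount}
k\ge\Big\lceil\kappa\,\big\|A^{-1}|f|\big\|\Big\rceil+\Big\lceil\log_2\log_2\frac{2}{\kappa\delta}\Big\rceil .
\end{equation}
\end{Theorem}

\begin{proof}
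Let $\varphi_1$ collect the terms $-z_jc_je^{-z_jt}$ with $z_j<0$, and let $\varphi_2$ collect those with $z_j>0$. Then Assumption \ref{ass} and \eqref{eq:sc} hold, and neutrality gives $F(0)=-f$. Apply Theorems \ref{thm:global} and \ref{thm:count}.
\end{proof}

\begin{rem}
The function $A^{-1}|f|$ is the unscreened potential of the charge density $|f|$. The concentrations do not enter \eqref{eq:PBcount}, so the bound is uniform in the Debye length. The mesh enters only through $\|A^{-1}|f|\|\le T\|f\|$. For the standard difference Laplacian on the unit cube, comparison with $x_1(1-x_1)/2$ gives $T\le1/8$ on every uniform grid.
\end{rem}

\subsection{Lichnerowicz equation: positivity-preserving NR iteration}

On a closed connected Riemannian $3$-manifold, the Hamiltonian constraint of general relativity takes the form
\begin{equation}\label{eq:Lich}
A\psi+a\psi^5-b_7\psi^{-7}-b_3\psi^{-3}=f,\qquad\psi>0,
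\end{equation}
with $A=-8\Delta_g+R_g$ and $f=0$. We assume that $A$ is coercive, which means that the Yamabe class is positive. We also allow $A$ to be an irreducible nonsingular M-matrix, in which case $f$ can carry boundary data. Let $a,b_7,b_3,f\in\B$ be nonnegative, and suppose that
$$w:=b_7+b_3+f\not\equiv0 .$$
As in \cite{CQW}, the nonlinearity is defined only on a half-line, so the iterates must first be kept inside it.

\begin{lemma}\label{lem:inv}
For every $\psi_0\in\B$ with $\inf\psi_0>0$, there are constants $0<\lambda<\Lambda$ such that all NR iterates for \eqref{eq:Lich} are defined and satisfy $\lambda\le\psi_k\le\Lambda$.
\end{lemma}

\begin{proof}
The function $(A+a)^{-1}w$ has a positive infimum. This follows from the weak Harnack inequality \cite[Theorem 8.18]{GT}, or from irreducibility in the matrix case. By \eqref{eq:green}, the same holds for $A^{-1}w$. Choose $K\ge1$ so that
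$$\psi_+:=KA^{-1}w\ge\max\{2,\psi_0\},$$
and put $\Lambda=\|\psi_+\|$. Then choose $0<\delta\le\Lambda^{-7}$ so that
$$\psi_-:=\delta(A+a)^{-1}w\le\min\{1,\psi_0\},$$
and put $\lambda=\inf\psi_->0$.

We show by induction that $\psi_-\le\psi_k\le\psi_+$. Write $\psi=\psi_k$ and $\varphi(t)=at^5-b_7t^{-7}-b_3t^{-3}$. Since $0\le\varphi'(\psi)\in\B$, the next iterate exists. For every $\chi\in\D$,
\begin{equation}\label{eq:barrier}
(A+\varphi'(\psi))(\chi-\psi_{k+1})=A\chi+\varphi(\psi)+\varphi'(\psi)(\chi-\psi)-f .
\end{equation}
For $\chi=\psi_+$, the right-hand side equals
$$(K-1)f+a\big[\psi^5+5\psi^4(\psi_+-\psi)\big]+\sum_{p\in\{3,7\}}b_p\big[K-\psi^{-p}+p\psi^{-p-1}(\psi_+-\psi)\big].$$
The last bracket is nonnegative where $\psi\ge1$, since there $K\ge\psi^{-p}$. It is also nonnegative where $\psi<1$, since there $\psi_+-\psi>\psi$. Hence $\psi_{k+1}\le\psi_+$ by \eqref{eq:MP}.

For $\chi=\psi_-$, we have $A\psi_-=\delta w-a\psi_-$. The right-hand side of \eqref{eq:barrier} becomes
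$$(\delta-1)f+a\big[\psi^5+5\psi^4(\psi_--\psi)-\psi_-\big]+\sum_{p\in\{3,7\}}b_p\big[\delta-\psi^{-p}+p\psi^{-p-1}(\psi_--\psi)\big].$$
By the convexity of $t^5$ on $(0,\infty)$, the first bracket is at most $\psi_-^5-\psi_-\le0$. The second is at most $\delta-\Lambda^{-p}\le0$. Hence $\psi_{k+1}\ge\psi_-$.
\end{proof}

\begin{Theorem}\label{thm:Lich}
From every $\psi_0\in\B$ with $\inf\psi_0>0$, the undamped NR iterates for \eqref{eq:Lich} remain positive. They converge uniformly and quadratically to the unique solution in $\D$ with positive infimum.
\end{Theorem}

\begin{proof}
On $[\lambda,\Lambda]$, put $\varphi_1=at^5$ and $\varphi_2=-b_7t^{-7}-b_3t^{-3}$. Extend both functions to $\R$ by their tangent lines at $\lambda$ and $\Lambda$. The extensions satisfy Assumption \ref{ass} and have Lipschitz derivatives. By Lemma \ref{lem:inv}, the extended problem has the same NR iterates, so Theorem \ref{thm:global} gives their quadratic convergence. The limit takes values in $[\lambda,\Lambda]$ and thus solves \eqref{eq:Lich}. Uniqueness follows from the monotonicity of $\varphi$, as in Lemma \ref{lem:exist}.
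\end{proof}

\section{Finitely terminating active set method for the double obstacle problem}

\subsection{The primal--dual active set method as an NR iteration}

Let $B\in\R^{n\times n}$ be an H-matrix with positive diagonal. This means that its comparison matrix $A$, given by $A_{ii}=B_{ii}$ and $A_{ij}=-|B_{ij}|$ for $i\ne j$, is a nonsingular M-matrix. The class contains all nonsingular M-matrices and all strictly diagonally dominant matrices with positive diagonal. Given $f\in\R^n$ and obstacles $\underline u<\overline u$ in $\R^n$, we seek $(u,\lambda)$ with
\begin{equation}\label{eq:obs}
Bu+\lambda=f,\quad \underline u\le u\le\overline u,\quad \lambda_i>0\Rightarrow u_i=\overline u_i,\quad\lambda_i<0\Rightarrow u_i=\underline u_i .
\end{equation}
Let $\Pi$ be the projection onto the box $[\underline u,\overline u]$, and fix $\xi>0$ with $A\xi>0$. The solutions of \eqref{eq:obs} correspond to the fixed points of $u\mapsto\Pi(u-\operatorname{diag}(B)^{-1}(Bu-f))$. This map is a contraction in the norm $\|u/\xi\|$. So \eqref{eq:obs} has exactly one solution $(u_*,\lambda_*)$.

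\begin{Algorithm}[Primal--dual active set method]\label{alg:PDAS}
Fix $C=\operatorname{diag}(c_1,\dots,c_n)$ with $c_i>0$. Given $(u_k,\lambda_k)$, put $t_k=u_k+C^{-1}\lambda_k$ and
$$\mathcal U_k=\{i:(t_k)_i>\overline u_i\},\qquad \mathcal L_k=\{i:(t_k)_i<\underline u_i\}.$$
Solve $Bu_{k+1}+\lambda_{k+1}=f$ with $u_{k+1}=\overline u$ on $\mathcal U_k$, $u_{k+1}=\underline u$ on $\mathcal L_k$, and $\lambda_{k+1}=0$ elsewhere.
\end{Algorithm}

Define the convex function $p(t)=(t-\overline u)^+$ and the concave function $q(t)=-(\underline u-t)^+$, so that $\Pi t=t-p(t)-q(t)$. Put
\begin{equation}\label{eq:normal}
F(t)=Bt+(C-B)\big(p(t)+q(t)\big)-f=B\,\Pi t+C(t-\Pi t)-f .
\end{equation}
Then $F(t)=0$ if and only if $(\Pi t,\,C(t-\Pi t))$ solves \eqref{eq:obs}. Thus $t_*=u_*+C^{-1}\lambda_*$ is the only zero of $F$.

Let $U_k$ and $L_k$ be the diagonal indicator matrices of $\mathcal U_k$ and $\mathcal L_k$. The linearization of $p+q$ at $t_k$ is $\ell_k(t)=U_k(t-\overline u)+L_k(t-\underline u)$, and the NR equation for $F$ reads
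\begin{equation}\label{eq:NRobs}
Bt+(C-B)\ell_k(t)=f .
\end{equation}
The substitution $u=t-\ell_k(t)$, $\lambda=C\ell_k(t)$ is a bijection between the solutions of \eqref{eq:NRobs} and those of the linear system in Algorithm \ref{alg:PDAS}. Its inverse is $t=u+C^{-1}\lambda$. Hence $\{t_k\}$ is the NR sequence for \eqref{eq:normal}.

\subsection{Proof of finite termination}

Let $N=(B-A)/2\ge0$, which holds the positive off-diagonal entries of $B$. Then $Z=A+N=B-N$ is a Z-matrix with the same diagonal as $B$. Define
$$\Phi_1(t)=(C-Z)p(t)+N(t-q(t)),\qquad\Phi_2(t)=(C-Z)q(t)+N(t-p(t)).$$
Since $A+2N=Z+N=B$, we have $F(t)=At+\Phi_1(t)+\Phi_2(t)-f$. Put
$$P_k=(C-Z)U_k+N(I-L_k),\qquad Q_k=(C-Z)L_k+N(I-U_k).$$
With these choices, \eqref{eq:NRobs} is \eqref{eq:genNR} in the variable $t$.

\begin{lemma}\label{lem:obs}
If $c_i\ge B_{ii}$ for all $i$, then $(P_k,Q_k)$ is an admissible pair of slopes at $t_k$, and $A+P_k+Q_k$ is invertible.
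\end{lemma}

\begin{proof}
The hypothesis gives $C-Z\ge0$, and hence $P_k,Q_k\ge0$. For all $t$ we have $p(t)\ge U_k(t-\overline u)$ and $q(t)\le L_k(t-\underline u)$, with equality at $t=t_k$. So $P_k$ and $Q_k$ are slopes at $t_k$. Next,
$$A+P_k=Z(I-U_k)+CU_k-NL_k,\qquad A+Q_k=Z(I-L_k)+CL_k-NU_k$$
are Z-matrices. Therefore
$$\A_{P_k,Q_k}=\begin{pmatrix}A+P_k&-P_k\\-Q_k&A+Q_k\end{pmatrix}$$
is a Z-matrix. It maps $(\xi,\xi)$ to $(A\xi,A\xi)>0$, so it is a nonsingular M-matrix. This proves admissibility.

Finally, suppose that $(A+P_k+Q_k)z=0$. Then $\alpha=-A^{-1}P_kz$ and $\beta=A^{-1}Q_kz$ satisfy $\alpha-\beta=z$ and $\A_{P_k,Q_k}(\alpha,\beta)=0$. Hence $z=0$.
\end{proof}

\begin{Theorem}\label{thm:PDAS}
Let $B$ be an H-matrix with positive diagonal, and let $c_i\ge B_{ii}$ for all $i$. From every $(u_0,\lambda_0)$, Algorithm \ref{alg:PDAS} is well defined and reaches $(u_*,\lambda_*)$ in finitely many steps.
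\end{Theorem}

\begin{proof}
By Lemma \ref{lem:obs}, every step is well defined and Lemma \ref{lem:lift} applies. The right-hand side of \eqref{eq:lifted} compares $\Phi_1(t_*)$ and $\Phi_2(t_*)$ with the values at $t_*$ of their linearizations at $t_k$. These linearizations depend only on $(\mathcal U_k,\mathcal L_k)$. Hence $(\alpha_{k+1},\beta_{k+1})$ depends only on $(\mathcal U_k,\mathcal L_k)$.

There are finitely many such pairs of sets, so the pairs at two steps $j<k$ coincide. Then $(\alpha_{j+1},\beta_{j+1})=(\alpha_{k+1},\beta_{k+1})$. Both sequences are nonincreasing, so they are constant from index $j+1$ to index $k+1$. In particular $t_{j+2}=t_{j+1}$, which forces $F(t_{j+1})=0$ and $t_{j+1}=t_*$. The pair $(u_*,\lambda_*)$ then solves the linear system for the sets $(\mathcal U_{j+1},\mathcal L_{j+1})$. It is therefore the next iterate.
\end{proof}

\section{Examples showing sharpness}

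All examples in this section are exact calculations. No floating-point experiments are reported.

\begin{exa}[The iteration count]\label{ex:count}
Let $M\ge1$, $F(u)=u+M^{-1}\sinh u-M$, and $u_0=0$. This is \eqref{eq:PB} with $n=1$, $A=1$, and $\kappa=1$, so the first term of \eqref{eq:PBcount} is $\lceil M\rceil$. We have
$$u_1=\frac{M^2}{M+1}\in[M-1,M],\qquad 0<u_*\le\log(2M^2+1).$$
Since $F$ is convex on $[0,\infty)$, the iterates $u_1,u_2,\dots$ decrease to $u_*$. For $u\le M$,
$$\frac{F(u)}{F'(u)}=\frac{u-M+M^{-1}\sinh u}{1+M^{-1}\cosh u}<1 .$$
Thus $u_k\ge M-k$ for $k\ge1$. An error of at most one requires at least $M-2\log M-O(1)$ steps, so the coefficient of the first term in \eqref{eq:PBcount} cannot be lowered.
\end{exa}

\begin{exa}[The assumption on the nonlinearity]
Let $b>0$ and $F(t)=t+b\max\{-1,\min\{t,1\}\}$. This function is increasing, but its convex part lies to the left of its concave part. We can write
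$$F(t)=(1-b)t+b\max\{t,-1\}+b\min\{t,1\}.$$
For $b<1$, Theorem \ref{thm:global} applies with $A=1-b$. For $b>1$, the NR method has the cycle $b\mapsto-b\mapsto b$. So monotonicity of $\varphi$ alone is insufficient, and on this family the theorem gives the exact threshold.
\end{exa}

\begin{exa}[The active set parameters]
Fix $0<\gamma<1$, and choose $\sigma$ with $\max\{0,2\gamma-1\}<\sigma<1$. Let
$$B=\begin{pmatrix}1&-\sigma\\-\sigma&1\end{pmatrix},\qquad f=0,\qquad \overline u=-\underline u=(1,1)^\top,\qquad c_i=\gamma B_{ii}.$$
The sets $\mathcal U=\{1\}$ and $\mathcal L=\{2\}$ produce
$$u=(1,-1)^\top,\qquad \lambda=-(1+\sigma)u,\qquad t=\Big(1-\frac{1+\sigma}{\gamma}\Big)u .$$
The last factor is less than $-1$, so the two sets are exchanged. By symmetry they are exchanged at every later step, and the solution $u_*=0$ is never reached. Hence Theorem \ref{thm:PDAS} fails under $c_i\ge\gamma B_{ii}$ for every $\gamma<1$, even for symmetric M-matrices.
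\end{exa}

\section{Conclusion}

The concave--convex structure that Cai, Qiu, and Wu used for a scalar equation also makes the NR method globally convergent for semilinear elliptic equations and M-matrix systems of any size. Although the iterates may oscillate, their error is the difference of two decreasing nonnegative functions. This gave a sharp iteration count for the Poisson--Boltzmann equation, a positivity-preserving convergence theorem for the Lichnerowicz equation, and finite termination of the primal--dual active set method with two obstacles.

The theorems assume exact arithmetic and exact linear solves. They do not say that damping is useless: in Example \ref{ex:count}, a shorter first step would save many iterations. The discrete results require an M-matrix (an H-matrix in Section 4) and nodal evaluation of the nonlinearity. We have not treated nonlinearities that depend on the gradient, and we do not know whether Algorithm \ref{alg:PDAS} always stops after polynomially many steps.

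\end{document}
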